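\documentclass[amsmath,amssymb]{revtex4}

\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Classification of rational solutions to multicomponent Yajima--Oikawa systems\\ in two dimensions and one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many families of rational solutions are known for the multicomponent Yajima--Oikawa (YO) system on a plane-wave background. We solve the converse problem, for any number of short waves and any signs of the nonlinearity.
In two dimensions, every nonsingular rational solution whose long wave returns to the background as $t\to+\infty$ is a Gram determinant solution, and its spectral data are unique.
In one dimension this gives a list, without omission or repetition, of all rational rogue waves.
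The condition at $t=+\infty$ holds automatically for one short wave, and in one dimension whenever the signs agree. An example shows that it cannot be dropped in general.
It follows that rational rogue waves exist exactly when long perturbations of the background grow at a rate linear in the wavenumber, and that the space-time $L^2$ norm of the long-wave disturbance takes only an explicit discrete set of values.
The same theorem classifies all nonsingular rational solutions on a plane-wave background of the scalar and vector nonlinear Schr\"odinger equations.
\end{abstract}

\maketitle

\section{Introduction}

A rogue wave is a disturbance that grows out of a uniform wave train and then dies away \cite{AAT}. Its standard model is Peregrine's rational solution of the nonlinear Schr\"odinger (NLS) equation \cite{Per}. Rational solutions of every order have since been obtained from Wronskians, Darboux transformations and the bilinear method \cite{DGKM,GLL,OY}. Coupled systems have further families, attached to multiple roots of an algebraic equation. These were found for the three-wave system \cite{YY} and the vector NLS equation \cite{ZHFW}, and their patterns are still being explored \cite{CWWZ}.

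The Yajima--Oikawa (YO) system describes the resonance of a long wave with $M$ short waves \cite{YO,OMO}. Chen, Chen, Feng and Maruno \cite{CCFM} gave Gram determinant rational solutions of its two-dimensional version. They also obtained one-dimensional rogue waves, under constraints which bound the order in terms of $M$. Rogue waves of arbitrary order were later constructed for $M=1$ in Ref.~\cite{CCFMO}, and for a matrix version in Ref.~\cite{LG}. For $M=2$, Rao, Malomed, Mihalache and He \cite{RMMH} found three families, belonging to one simple root, two simple roots and a double root.

These works construct solutions from an ansatz, and so do not decide whether other rational solutions exist. The same gap affects the criterion of Baronio \emph{et al.} \cite{Bar}, which ties rogue waves to baseband modulation instability by examining known solutions. Converse theorems are available for the KdV equation and the KP hierarchy \cite{AMM,Kri,Wil}. Liu, Wei and Yang \cite{LWY} proved that algebraically decaying solutions of an elliptic Boussinesq equation are rational, and found their degrees. We know of no completeness theorem for the rogue waves of the YO or NLS systems.

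Here we prove such a theorem for all $M$. No bilinear form, extension to a hierarchy, or genericity of the poles is assumed. The main step shows that the YO equations force the long wave to be monodromy-free at every moving complex pole, whatever the order of the poles of the short waves. Regularity on the real axis then leads to a positive Gram determinant.

Several tools come from earlier work. The link between moving poles and meromorphic wave functions is Krichever's \cite{Kri,KZ}. The local conditions are a moving-frame form of those of Duistermaat and Gr\"unbaum \cite{DG}, and we build a wave function from them in the manner of Ref.~\cite{CFV}. Spectral data given by functionals supported at points are taken from Wilson \cite{Wil}. We also use the binary Darboux transformation \cite{MS} and the classical Marchenko argument.

Section II states the classification in two dimensions. Section III discusses its hypothesis and derives an integral identity. Section IV lists the one-dimensional rogue waves and treats the NLS equation. Section V concludes, and the main proof is in the Appendix.

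\section{Classification of rational solutions in determinant form}

The two-dimensional system is
\begin{subequations}\label{yo2}
\begin{eqnarray}
&&\ii(S^{(\ell)}_t+S^{(\ell)}_y)-S^{(\ell)}_{xx}+LS^{(\ell)}=0,\qquad \ell=1,\dots,M,\\
&&L_t=2\sum_{\ell=1}^M\sigma_\ell|S^{(\ell)}|^2_x ,
\end{eqnarray}
\end{subequations}
with $L$ real and $\sigma_\ell=\pm1$. Fix real constants $h,\alpha_\ell,\beta_\ell$ and $\rho_\ell>0$, and write
\begin{equation}\label{bg}
S^{(\ell)}=\rho_\ell\,\ee^{\ii(\alpha_\ell x+\beta_\ell y+\gamma_\ell t)}R_\ell,\qquad \gamma_\ell=h-\beta_\ell+\alpha_\ell^2 .
\end{equation}
We call a solution \emph{regular rational} if $L$ and the $R_\ell$ are rational in $(x,y,t)$, smooth on $\mathbb{R}^3$, and satisfy $R_\ell\to1$, $L\to h$ as $|x|\to\infty$ for fixed $y,t$. We call it \emph{transient} if also $L\to h$ as $t\to+\infty$ for almost every $(x,y)$.

Put
\begin{equation}\label{theta}
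g(k)=-\sum_{\ell=1}^M\frac{\sigma_\ell\rho_\ell^2}{k-\alpha_\ell},\qquad
\theta(k)=kx+k^2y+g(k)(t-y).
\end{equation}
A \emph{functional of order $n$ at $k_j$} is a map $f\mapsto\sum_{i=0}^n c_if^{(i)}(k_j)$ with constant coefficients and $c_n\ne0$. A \emph{spectral space} is a finite sum $V=\bigoplus_jV_j$, where the $k_j$ are distinct, ${\rm Im}\,k_j>0$, and $V_j$ is a complex vector space of functionals at $k_j$, of finite dimension $d_j$. The orders occurring in $V_j$ form a set $\cN_j$ of $d_j$ integers. We call $V$ \emph{reduced} if $0\notin\cN_j$ for all $j$. Define
\begin{equation}\label{Nb}
N_j=\sum_{n\in\cN_j}n-\frac{d_j(d_j-1)}2,\qquad N=\sum_jN_j,\qquad
b_V(k)=\prod_j\Big(\frac{k-k_j}{k-k_j^*}\Big)^{d_j}.
\end{equation}

Choose a basis $\lambda_1,\dots,\lambda_d$ of $V$, and let $\varphi$ be the column with entries $\lambda_a(\ee^{\ii\theta})$. Set
\begin{equation}\label{FG}
\Omega=\int_x^\infty\varphi\varphi^\dagger dx',\qquad
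F=\frac{\det\Omega}{\Pi},\qquad
G(k)=\frac1\Pi\det\Big(\Omega-\varphi(x)\int_x^\infty\ee^{\ii k(x'-x)}\varphi^\dagger(x')\,dx'\Big),
\end{equation}
where $\Pi=\prod_j|\ee^{\ii\theta(k_j)}|^{2d_j}$. The solution attached to $V$ is
\begin{equation}\label{sol}
R_\ell=\frac{G(\alpha_\ell)}{b_V(\alpha_\ell)F},\qquad L=h-2\,\partial_x^2\log F .
\end{equation}
It does not depend on the basis, and $V=0$ gives the plane wave.

\emph{Theorem 1.}

(a) For every spectral space $V$, Eq.~(\ref{sol}) is a regular rational solution of (\ref{yo2}). The function $F$ is a positive polynomial of degree $2N$, whose part of degree $2N$ is a positive multiple of
\begin{equation}\label{lead}
\prod_j|\zeta_j|^{2N_j},\qquad \zeta_j=x+2k_jy+g'(k_j)(t-y).
\end{equation}
The polynomial $G(k)-b_V(k)F$ has degree less than $2N$.

(b) Different reduced spaces give different functions $L$.

(c) Every transient regular rational solution of (\ref{yo2}) is given by (\ref{sol}) for a reduced space $V$.

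With $p=\ii k$, the determinants (\ref{FG}) are those of Theorem 1 of Ref.~\cite{CCFM} with all ${\rm Re}\,p_i<0$. So the solution formula in (a) is known. The new statements are (b) and (c). All three parts are proved in the Appendix.

\section{Rational solutions of the two-dimensional YO system}

\subsection{The transience condition}

If $g'(k_j)\neq0$ for all $j$, then (\ref{lead}) contains $t^{2N}$ and the solution (\ref{sol}) is transient. In the most common cases the hypothesis in Theorem 1(c) can be removed.

\emph{Proposition 1.} A regular rational solution is transient if $M=1$. It is also transient if it is independent of $y$ and all $\sigma_\ell$ are equal.

The proof is in the Appendix. Thus for $M=1$, Eq.~(\ref{sol}) is a bijection from the reduced spaces onto \emph{all} regular rational solutions.

Some hypothesis is needed in general. Take $M=2$, $\sigma_1=-\sigma_2$, $\rho_1=\rho_2$ and $\alpha_\ell=\beta_\ell=0$. Then
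\begin{equation}
R_1=R_2=R=\frac{x^2+2}{x^2+1},\qquad L=h+\frac{R''}{R}
\end{equation}
is a stationary regular rational solution. Its long wave has simple poles at $x=\pm\ii\sqrt2$, so it is not of the form (\ref{sol}).

\subsection{An integral identity}

\emph{Proposition 2.} For every transient regular rational solution and every real $s$,
\begin{equation}\label{sum}
\iint_{\mathbb{R}^2}\big(L(x,y,y+s)-h\big)^2\,dx\,dy=16\pi\sum_jN_j\,{\rm Im}\,k_j .
\end{equation}

\emph{Proof.} Let a dot denote $\partial_y$ at fixed $s=t-y$. Near a root $x=X$ of $F$ of locally constant multiplicity $\nu$, Lemmas 3 and 4 of the Appendix give
\[
L-h=2\nu z^{-2}+u_0-\tfrac12\ddot Xz+O(z^2),\qquad z=x-X .
\]
So $(L-h)^2$ has residue $-2\nu\ddot X$. Let $Z$ be the sum of the roots of $F$ in the upper half plane, counted with multiplicity. Then
\[
\int(L-h)^2dx=-4\pi\ii\ddot Z .
\]
Since $F$ has no real roots and its coefficient of $x^{2N}$ is constant, both sides are real-analytic in $(y,s)$. The identity therefore holds everywhere.

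By (\ref{lead}), $Z/y$ tends to $-2\sum N_jk_j^*$ as $y\to+\infty$ and to $-2\sum N_jk_j$ as $y\to-\infty$. As $Z$ is algebraic, $\dot Z$ has the same limits. Integration in $y$ gives (\ref{sum}). $\Box$

\section{Rational solutions of the one-dimensional YO system}

The one-dimensional system
\begin{equation}\label{yo1}
\ii S^{(\ell)}_t-S^{(\ell)}_{xx}+LS^{(\ell)}=0,\qquad L_t=2\sum_{\ell=1}^M\sigma_\ell|S^{(\ell)}|_x^2
\end{equation}
describes the solutions of (\ref{yo2}) that do not depend on $y$, so we take $\beta_\ell=0$. Let
\begin{equation}\label{Lam}
\Lambda(k)=k^2-g(k)=k^2+\sum_{\ell=1}^M\frac{\sigma_\ell\rho_\ell^2}{k-\alpha_\ell}.
\end{equation}
Functions act on functionals by $(\Lambda\lambda)(f)=\lambda(\Lambda f)$.

\emph{Theorem 2.} For a regular rational solution of (\ref{yo1}) the following are equivalent.

(i) It is transient.

(ii) $R_\ell-1=O\big((x^2+t^2)^{-1/2}\big)$ and $L-h=O\big((x^2+t^2)^{-1}\big)$ as $x^2+t^2\to\infty$.

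(iii) It is given by (\ref{FG}) and (\ref{sol}), with $\theta=kx+k^2t$, for a reduced space $V$ such that
\begin{equation}\label{inv}
\Lambda V\subset V .
\end{equation}

Every such $V$ gives a solution, and the solution determines $V$. If all $\sigma_\ell$ are equal, every regular rational solution satisfies (i)--(iii).

\emph{Proof.} We have $\theta=kx+\Lambda y+gt$ in (\ref{theta}). So the shift $y\to y+c$ turns the solution attached to $V$ into the one attached to $\ee^{\ii c\Lambda}V$, which is again reduced. By Theorem 1(b), the solution is independent of $y$ exactly when $\ee^{\ii c\Lambda}V=V$ for all real $c$. This is (\ref{inv}). In that case we may set $y=t$, so that $\theta=kx+k^2t$. Hence (i) implies (iii) by Theorem 1(c).

At $y=t$ the form (\ref{lead}) is $\prod|x+2k_jt|^{2N_j}$, which is positive definite. So $F\ge c\,(1+x^2+t^2)^N$ for some $c>0$, and (iii) implies (ii) by Theorem 1(a). Clearly (ii) implies (i). The last sentence follows from Proposition 1. $\Box$

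We call these solutions, for $V\ne0$, the \emph{rational rogue waves}.

\subsection{The list of rogue waves}

Condition (\ref{inv}) is imposed on each $V_j$ separately and can be solved explicitly. Choose a local coordinate $w$ at $k_j$ with $\Lambda(k)-\Lambda(k_j)=w^r$. Let $\delta_n(f)$ be the coefficient of $w^n$ in $f$. Then $w^r\delta_n=\delta_{n-r}$, where $\delta_n=0$ for $n<0$.

If $V_j$ is invariant, then $n\in\cN_j$ and $n\ge r$ imply $n-r\in\cN_j$. As $0\notin\cN_j$, there are integers $n_1,\dots,n_{r-1}\ge0$ with
\begin{equation}\label{orders}
\cN_j=\{\,i+ra:\ 1\le i\le r-1,\ 0\le a<n_i\,\}.
\end{equation}
In particular $V_j\neq0$ requires $r\ge2$, that is, $\Lambda'(k_j)=0$. For each $i$ with $n_i>0$ put $o_i=i+r(n_i-1)$. By Gaussian elimination, $V_j$ contains exactly one functional of the form
\begin{equation}\label{gen}
\lambda^{(i)}=\delta_{o_i}+\sum_{0\le n<o_i,\ n\notin\cN_j}c_{in}\delta_n .
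\end{equation}
The functionals $w^{ra}\lambda^{(i)}$, $0\le a<n_i$, have the orders (\ref{orders}), so they form a basis of $V_j$. Conversely, their span is reduced and invariant for any $c_{in}$, because $w^{rn_i}\lambda^{(i)}=0$. This proves the following.

\emph{Corollary 1.} At each zero $k_j$ of $\Lambda'$ in the upper half plane, of multiplicity $r-1$, choose integers $n_1,\dots,n_{r-1}\ge0$ and complex numbers $c_{in}$ as in (\ref{gen}). Each choice gives a rational rogue wave, or the plane wave if all the integers vanish. Every rational rogue wave arises from exactly one choice.

At a simple zero there is one integer $n$. Then $\cN_j=\{1,3,\dots,2n-1\}$, $N_j=n(n+1)/2$, and there are $n$ complex parameters. At a double zero, $N_j=n_1^2-n_1n_2+n_2^2+n_2$. The constraints in Theorem 2 of Ref.~\cite{CCFM} make $\Lambda$ act on $V_j$ as a scalar, which is the case where all $n_i\le1$.

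The numerator of $\Lambda'$ is a real polynomial of degree at most $2M+1$. So the multiplicities in the upper half plane add up to at most $M$. For $M=1$ there is at most one simple zero, and the solutions of Ref.~\cite{CCFMO} exhaust the regular rational solutions, up to a constant phase. For $M=2$ only the three root configurations of Ref.~\cite{RMMH} occur.

Multiplicity $M$ is attained for every $M$. To see this, write
\[
A(k)=(k-\ii)^{M+1}\big(k+1+\ii(M+1)\big)=A_1(k)+\ii A_2(k)
\]
with real polynomials $A_1,A_2$. Their degrees are $M+2$ and $M$. Along the real axis $\arg A$ has total increment $M\pi$, and $A_2/A_1\sim-(M+1)k^{-2}$ at both ends. Hence $A_2$ has $M$ simple real zeros. Also $A_1/A_2+\ii=A/A_2$ vanishes to order $M+1$ at $k=\ii$. A real shift of $k$ and a real affine change of the values bring $A_1/A_2$ to the form (\ref{Lam}).

By Proposition 2, every rational rogue wave satisfies
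\begin{equation}\label{sum1}
\iint(L-h)^2\,dx\,dt=16\pi\sum_jN_j\,{\rm Im}\,k_j .
\end{equation}
The $k_j$ are fixed by the background, so this integral takes a discrete set of values and cannot be arbitrarily small.

\subsection{Existence and modulation instability}

Linearize (\ref{yo1}) about the plane wave. Let the perturbations of $R_\ell$, $R_\ell^*$ and $L$ be $a^+_\ell$, $a^-_\ell$ and $a$ times $\ee^{\ii q(x+2kt)}$, with $q\neq0$ real. Then
\[
\big(q^2\mp2q(k-\alpha_\ell)\big)a_\ell^\pm+a=0,\qquad ka=\sum_\ell\sigma_\ell\rho_\ell^2(a_\ell^++a_\ell^-).
\]
The modes with nonreal $k$ therefore satisfy
\begin{equation}\label{MI}
2k=\sum_{\ell=1}^M\frac{\sigma_\ell\rho_\ell^2}{(k-\alpha_\ell)^2-q^2/4},
\end{equation}
and the growth rate is $2|q\,{\rm Im}\,k|$. As $q\to0$ the roots stay bounded, and their nonreal limits are exactly the nonreal zeros of $\Lambda'$. Corollary 1 now gives a precise form of the criterion of Ref.~\cite{Bar}.

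\emph{Corollary 2.} A background carries a rational rogue wave if and only if its largest growth rate is at least $c|q|$ for some $c>0$ and all small $q$.

For $M=1$ the zeros of $\Lambda'$ solve $2k(k-\alpha)^2=\sigma\rho^2$, and the condition is $27\rho^2>8\sigma\alpha^3$. At $27\rho^2=8\sigma\alpha^3$, Eq.~(\ref{MI}) has the roots $k=\alpha/3\pm\ii q/\sqrt{12}+O(q^2)$. This background is unstable for all small $q\ne0$, yet it carries no rational rogue wave. So the linear rate in Corollary 2 is essential.

\subsection{Reduction to the NLS equation}

Consider
\begin{equation}\label{nls}
\ii S^{(\ell)}_t-S^{(\ell)}_{xx}+LS^{(\ell)}=0,\qquad L=2\sum_{\ell=1}^M\sigma_\ell|S^{(\ell)}|^2 ,
\end{equation}
on the background (\ref{bg}) with $\beta_\ell=0$ and $h=2\sum\sigma_\ell\rho_\ell^2$. Here no condition at $t=\infty$ is needed, whatever the signs.

\emph{Theorem 3.} Equations (\ref{FG}) and (\ref{sol}), with $\theta=kx+k^2t$, give a bijection from the reduced spaces invariant under $k-g(k)$ onto all regular rational solutions of (\ref{nls}). The decay (ii) of Theorem 2, Corollary 1 and Eq.~(\ref{sum1}) hold with $k-g(k)$ in place of $\Lambda$.

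\emph{Proof.} Given a regular rational solution of (\ref{nls}), the functions $R_\ell(x+t-y,y)$ and $L(x+t-y,y)$ define a regular rational solution of (\ref{yo2}). It is transient because $L\to h$ as its first argument tends to infinity. It is unchanged by $(x,t)\to(x+c,t-c)$, and this shift multiplies $V$ by $\ee^{\ii c(k-g)}$. By Theorem 1 it comes from a unique reduced $V$, and $(k-g)V\subset V$.

Conversely, for such a $V$ we have $L_t=L_x$ in (\ref{yo2}). Integration in $x$ gives $L=2\sum\sigma_\ell|S^{(\ell)}|^2$, so the restriction to $y=t$ solves (\ref{nls}). The remaining arguments did not use the form of $\Lambda$. $\Box$

For the scalar focusing equation ($M=1$, $\sigma=-1$) the only admissible point is $k=\alpha+\ii\rho$, and it is a simple zero. So the known rogue waves of order $n$ \cite{OY}, with $\deg F=n(n+1)$ and $n$ complex parameters including position, are the only nonconstant regular rational solutions. In this case (\ref{sum1}) is the triangular-number integral of Ankiewicz and Akhmediev \cite{AA}.

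\section{Conclusion}

The Gram determinants of Ref.~\cite{CCFM} contain every transient regular rational solution of the two-dimensional multicomponent YO system, and each such solution has unique reduced spectral data. Reduction to one dimension then becomes the linear condition $\Lambda V\subset V$. Solving it lists all rational rogue waves of the YO and NLS systems for any number of components.

Two questions remain open here. We have not classified the nontransient solutions of the multicomponent YO systems. We have also assumed rationality, and it would be interesting to derive it from decay alone, as was done for the Boussinesq equation in Ref.~\cite{LWY}.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand\theequation{A\arabic{equation}}

We prove Theorem 1 and Proposition 1. Use the variables $x$, $\tau=y$ and $s=t-y$, and put
\[
u=L-h,\qquad E(k)=\ee^{\ii(kx+k^2\tau)},\qquad \psi_\ell=R_\ell E(\alpha_\ell).
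\]
Then (\ref{yo2}) becomes
\begin{eqnarray}
&&H\psi_\ell=0,\qquad H=\ii\partial_\tau-\partial_x^2+u,\label{H}\\
&&u_s=2\,\partial_x\sum_\ell\sigma_\ell\rho_\ell^2\psi_\ell\psi_\ell^* .\label{us}
\end{eqnarray}
For an analytic function $f$, the symbol $f^*$ means its complex conjugate, continued analytically from real values of all arguments.

\subsection*{1. The determinant solutions and their uniqueness}

\emph{Lemma 1.} Let $V$ be a spectral space, $\chi_V=G(k)/F$ and $u=-2\partial_x^2\log F$.

(i) $H(\chi_VE)=0$, and (\ref{us}) holds with $\psi_\ell=\chi_V(\alpha_\ell)E(\alpha_\ell)$.

(ii) Fix real $\tau,s$, and let $\lambda$ be a finite sum of functionals at points of the upper half plane. Then $\lambda(\chi_V\ee^{\ii\theta})=0$ for all $x$ if and only if $\lambda\in V$.

(iii) $F$ and $G(k)$ are polynomials with the properties stated in Theorem 1(a).

\emph{Proof.} (i) The entries of $\varphi$ are linearly independent functions of $x$ that decay exponentially at $+\infty$. So $\Omega>0$. Put $\eta=-\Omega^{-1}\varphi$. Then $u=-2(\varphi^\dagger\eta)_x$. From $\ii\varphi_\tau=\varphi_{xx}$ we get
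\[
\Omega_x=-\varphi\varphi^\dagger,\qquad \ii\Omega_\tau-\Omega_{xx}=2\varphi\varphi_x^\dagger .
\]
Applying $\ii\partial_\tau-\partial_x^2$ to $\Omega\eta+\varphi=0$ gives $H\eta=0$.

For $f=E(k)$ with ${\rm Im}\,k\ge0$, let $W=\int_x^\infty f\varphi^\dagger dx'$. Then $\chi_VE=f+W\eta$. As above, $W_x=-f\varphi^\dagger$ and $\ii W_\tau-W_{xx}=2f\varphi_x^\dagger$. Hence
\[
H(f+W\eta)=uf+2f(\varphi^\dagger\eta)_x=0 .
\]

Write $f_\ell,W_\ell$ for $f,W$ at $k=\alpha_\ell$. By (\ref{theta}), $\varphi_s=-\sum\sigma_\ell\rho_\ell^2f_\ell W_\ell^\dagger$, and so $\Omega_s=-\sum\sigma_\ell\rho_\ell^2W_\ell^\dagger W_\ell$. Therefore
\[
\partial_x\partial_s\log\det\Omega=-\sum_\ell\sigma_\ell\rho_\ell^2\,(W_\ell\Omega^{-1}W_\ell^\dagger)_x
=-\sum_\ell\sigma_\ell\rho_\ell^2\big(|f_\ell+W_\ell\eta|^2-1\big),
\]
which gives (\ref{us}).

(ii) Now take $f=\lambda(\ee^{\ii\theta})$ in the definition of $W$, and let $c=W\Omega^{-1}$. Then $\lambda(\chi_V\ee^{\ii\theta})=f-c\varphi$, which vanishes if $\lambda\in V$. In general $c_x=-(f-c\varphi)\varphi^\dagger\Omega^{-1}$. So $f=c\varphi$ forces $c$ to be constant in $x$, and then $\lambda\in V$.

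(iii) Choose a basis of each $V_j$ with distinct orders $n_a$. Then $\varphi_a=P_a\ee^{\ii\theta(k_j)}$, where $P_a$ is a polynomial whose leading part is a nonzero multiple of $\zeta_j^{n_a}$. Taylor's formula gives
\[
\varphi_a(x+\xi)=\ee^{\ii\theta(k_j)}\sum_n(\partial_x^nP_a)\,\frac{\xi^n\ee^{\ii k_j\xi}}{n!}.
\]
Thus $F=\det(P\Gamma P^\dagger)$ and $G(k)=\det(P\Gamma(k)P^\dagger)$. Here $P$ is block diagonal with blocks $(\partial_x^nP_a)$, and $\Gamma$, $\Gamma(k)$ do not depend on $x,y,t$.

The maximal minor of $P$ with columns $n<d_j$ is a product of Wronskians. Its leading part is a nonzero multiple of $\prod\zeta_j^{N_j}$. All other maximal minors have lower degree. The Cauchy--Binet formula now gives (\ref{lead}).

It also shows that the ratio of the parts of degree $2N$ of $G(k)$ and $F$ is $1-e_k(0)$. Here $e_k$ is the orthogonal projection in $L^2(0,\infty)$ of $\ee^{\ii k\xi}$ onto the span of the $\xi^n\ee^{\ii k_j\xi}$ with $n<d_j$. This ratio is rational in $k$ and equals $1$ at infinity. It has zeros of order at least $d_j$ at $k_j$, and its only poles are at $k_j^*$, of order at most $d_j$. So it equals $b_V$. $\Box$

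Since $|b_V(\alpha_\ell)|=1$, Theorem 1(a) follows.

\emph{Lemma 2.} Let $D(x,\tau,k)$ be holomorphic near $x=k=\infty$ and vanish at $x=\infty$. If $H(DE)=0$, then $D=0$.

\emph{Proof.} The equation reads
\begin{equation}\label{chi}
\ii D_\tau-D_{xx}-2\ii kD_x+uD=0 .
\end{equation}
The first nonzero coefficient of $D$ in powers of $1/k$ would be independent of $x$ and would vanish at $x=\infty$, which is impossible. $\Box$

\emph{Proof of Theorem 1(b).} Let the reduced spaces $V,V'$ give the same $u$. By Lemma 2, $\chi_V/b_V=\chi_{V'}/b_{V'}$. The functions $\chi_V,\chi_{V'}$ are holomorphic for ${\rm Im}\,k>0$. By Lemma 1(ii), neither vanishes identically in $x$ at any such $k$. So $b_V/b_{V'}$ has no zero or pole in the upper half plane, and hence $b_V=b_{V'}$. Thus $\chi_V=\chi_{V'}$, and Lemma 1(ii) gives $V=V'$. $\Box$

\subsection*{2. The poles of an arbitrary solution}

Now let $u,R_\ell$ be any regular rational solution. Choose a generic real point $(\tau_0,s_0)$ and a small complex neighbourhood $U$ of it. On $U$ the zeros and poles in $x$ of $u,R_\ell,R^*_\ell$ are holomorphic functions of $(\tau,s)$, of constant orders, and distinct ones do not meet. The poles $X_j$ of $u$ are nonreal at real points of $U$. We may also assume that each $\partial_sX_j$ vanishes either identically or nowhere on $U$. We call $X_j$ \emph{fixed} or \emph{moving} accordingly.

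If $\psi_\ell$ has order $\nu$ at $z=x-X(\tau,s)=0$, then (\ref{H}) gives $u=\nu(\nu-1)z^{-2}+O(z^{-1})$. The same holds for $\psi^*_\ell$. Thus at each pole
\[
u=m(m+1)z^{-2}+O(z^{-1})
\]
for an integer $m\ge0$, and every $\psi_\ell,\psi_\ell^*$ has order $-m$ or $m+1$. These functions have no poles where $u$ is regular. By (\ref{us}), the residues of $u$ do not depend on $s$.

We pass to the frame of a pole $X$. In the variables $(z,\tau)$,
\begin{equation}\label{frame}
\ee^{\ii X_\tau z/2}H\ee^{-\ii X_\tau z/2}=\ii\partial_\tau-\partial_z^2+v,\qquad
v=u+\tfrac12X_{\tau\tau}z-\tfrac14X_\tau^2=\frac{m(m+1)}{z^2}+\sum_{j\ge-1}v_jz^j .
\end{equation}

\emph{Lemma 3.} At a moving pole, $m\ge1$ and $v_{-1}=v_1=\dots=v_{2m-1}=0$.

\emph{Proof.} Consider
\[
K(z,z')=\ee^{\ii X_\tau(z-z')/2}\sum_\ell\sigma_\ell\rho_\ell^2\,\psi_\ell(X+z)\,\psi_\ell^*(X+z').
\]
It is a series in monomials $z^az'^{\,b}$ with $a,b\ge-m$, and it satisfies
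\begin{equation}\label{K}
K_{zz}-K_{z'z'}=\ii K_\tau+\big(v(z)-v(z')\big)K .
\end{equation}
Integrating (\ref{us}) gives
\begin{equation}\label{diag}
K(z,z)=c\,\Big(\frac{m(m+1)}{z^2}+\frac{v_{-1}}z\Big)+O(1),\qquad c=-\tfrac12X_s\ne0 .
\end{equation}
If $m=0$, then $K$ is holomorphic, so $v_{-1}=0$ and $X$ is not a pole. Hence $m\ge1$.

\emph{Step 1: the lowest degree.} Write $K(z+\epsilon,z-\epsilon)=\sum_n\kappa_n(z)\epsilon^n$. Then (\ref{K}) becomes
\begin{equation}\label{mom}
(n+1)\kappa_{n+1}'=\ii\partial_\tau\kappa_n+2\sum_{j\ {\rm odd},\ j\le n}\frac{v^{(j)}}{j!}\,\kappa_{n-j}.
\end{equation}
By (\ref{diag}) and induction, $\kappa_n=O(z^{-n-2})$. Let $K_d$ be the homogeneous part of $K$ of degree $d$. It contributes the term in $z^{d-n}$ of $\kappa_n$. So $K_d=0$ for $d<-2$.

Let $\Delta_z=\partial_z^2-m(m+1)z^{-2}$. Then $\Delta_zz^a=\mu_az^{a-2}$, where
\[
\mu_a=(a+m)(a-m-1)=\mu_{1-a},\qquad \mu_a<0\ \ \mbox{for}\ -m<a\le m .
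\]
Equation (\ref{K}) splits into
\begin{equation}\label{Kd}
(\Delta_z-\Delta_{z'})K_d=\ii\partial_\tau K_{d-2}+\sum_{j\ge-1}v_j(z^j-z'^{\,j})K_{d-2-j}.
\end{equation}

\emph{Step 2: degree $-2$.} Write $K_{-2}=\sum A_az^az'^{-2-a}$, where $A_a=0$ unless $-m\le a\le m-2$. Equation (\ref{Kd}) gives $\mu_{a+2}A_{a+2}=\mu_{-2-a}A_a$. So $A_a=0$ when $a+m$ is odd, and $A_{-m},A_{2-m},\dots,A_{m-2}$ are positive multiples of $A_{-m}$. Their sum is $cm(m+1)$ by (\ref{diag}). Hence
\begin{equation}\label{pos}
A_a/c>0,\qquad a=-m,\,2-m,\,\dots,\,m-2 .
\end{equation}

\emph{Step 3: degree $-1$.} Write $K_{-1}=\sum B_az^az'^{-1-a}$, where $B_a=0$ unless $-m\le a\le m-1$. Equation (\ref{Kd}) gives
\[
\mu_{a+2}(B_{a+2}-B_a)=v_{-1}(A_{a+1}-A_a).
\]
For $a+m$ odd we solve upwards from $B_{-m-1}=0$, using $B_{a+2}=B_a+v_{-1}A_{a+1}/\mu_{a+2}$. For $a+m$ even we solve downwards from $B_m=0$, using $B_a=B_{a+2}+v_{-1}A_a/\mu_{a+2}$. By (\ref{pos}), each of $B_{-m},\dots,B_{m-1}$ is a negative multiple of $cv_{-1}$. But their sum is $cv_{-1}$ by (\ref{diag}). So $v_{-1}=0$.

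\emph{Step 4: degree $2n-1$.} Let $1\le n\le m$ and suppose that $v_{-1}=v_1=\dots=v_{2n-3}=0$. Call an exponent $a$ of $z$ \emph{forbidden} if $a+m$ is odd and $a\le m-1$.

For $d<2n-1$, only even $j$ contribute to (\ref{Kd}), and $K_d$ contains no forbidden exponent. Indeed, by induction on $d$ the right side contains none. If $a$ were the least forbidden exponent in $K_d$, the left side would contain $z^{a-2}$, since $\mu_a\ne0$.

Now write $K_{2n-1}=\sum C_az^az'^{\,2n-1-a}$. For forbidden $a$, Eq.~(\ref{Kd}) gives
\begin{equation}\label{C}
\mu_{a+2}C_{a+2}-\mu_{2n-1-a}C_a=v_{2n-1}A_{a-2n+1}.
\end{equation}
Let $a_0=2n-1-m$. The right side vanishes for $a<a_0$. Solving upwards from $C_{-m-1}=0$ gives $C_{a_0}=0$.

Next solve downwards from $a=m-1$, where the first term of (\ref{C}) drops out because $\mu_{m+1}=0$. For forbidden $a\ge a_0$ we have $\mu_{2n-1-a}<0$, $\mu_{a+2}\le0$ and $A_{a-2n+1}/c>0$. So $C_{m-1},C_{m-3},\dots,C_{a_0}$ are positive multiples of $cv_{2n-1}$. Since $C_{a_0}=0$, we get $v_{2n-1}=0$. $\Box$

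\emph{Lemma 4.} All poles of a transient solution are moving.

\emph{Proof.} We have
\begin{equation}\label{pf}
u=\sum_j\Big(\frac{m_j(m_j+1)}{(x-X_j)^2}+\frac{e_j}{x-X_j}\Big),
\end{equation}
where $e_j$ is independent of $s$, and $e_j=0$ at moving poles by Lemma 3. Fix a generic real $\tau$ near $\tau_0$ and continue the algebraic functions $X_j(s)$ to $s=+\infty$. Each has a limit in $\mathbb{C}\cup\{\infty\}$. So $u$ has a limit $u_\infty$, which comes from the terms with finite limits and vanishes at $x=\infty$.

Suppose $X_j$ is fixed. At $X_j$, the double-pole coefficient of $u_\infty$ is at least $m_j(m_j+1)$, and the residue is $e_j$. Since $m_j$ and $e_j$ are not both zero, $u_\infty\ne0$, and the solution is not transient. $\Box$

\emph{Proof of Proposition 1.} Equation (\ref{pf}) and the existence of $u_\infty$ did not use transience. We must show that $u_\infty=0$. By (\ref{us}) and (\ref{pf}),
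\[
2\sum_\ell\sigma_\ell\rho_\ell^2(|R_\ell|^2-1)=-\partial_s\sum_j\frac{m_j(m_j+1)}{x-X_j}.
\]
For generic $x,\tau$ the last sum is algebraic in $s$ with a finite limit, so its derivative tends to zero. In both cases of the proposition the signs agree. Hence each $R_\ell$ stays bounded and has a limit $R_\ell^\infty$, rational in $(x,\tau)$. The functions $R^\infty_\ell E(\alpha_\ell)$ solve (\ref{H}) with potential $u_\infty$, and
\begin{equation}\label{const}
\sum_\ell\rho_\ell^2|R_\ell^\infty|^2=C,\qquad C=\sum_\ell\rho_\ell^2 .
\end{equation}

If $M=1$, write locally $R^\infty E=\ee^{\ii\omega}$ with $\omega$ real. Then $\omega_{xx}=0$ and $u_\infty=\omega_\tau-\omega_x^2$. So $u_\infty$ is affine in $x$, and hence zero.

If the solution is independent of $y$, the limits depend on $x$ only. The function $I_\ell=|R_\ell^\infty|^2$ is rational, has a finite limit $a_\ell$ at infinity, and satisfies
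\begin{equation}\label{I}
I_\ell'''=4(u_\infty-\alpha_\ell^2)I_\ell'+2u_\infty'I_\ell .
\end{equation}
Summing with (\ref{const}) and integrating gives $Cu_\infty=2\sum\rho_\ell^2\alpha_\ell^2(I_\ell-a_\ell)$.

Suppose $u_\infty\ne0$. For $\alpha_\ell\ne0$, Eq.~(\ref{I}) gives $I_\ell-a_\ell=\big(a_\ell/(2\alpha_\ell^2)+o(1)\big)u_\infty$ as $x\to\infty$. Hence $C=\sum_{\alpha_\ell\ne0}\rho_\ell^2a_\ell$, and so $a_\ell=0$ whenever $\alpha_\ell=0$. Now (\ref{const}) reads
\[
\big(C'+o(1)\big)u_\infty=-\sum_{\alpha_\ell=0}\rho_\ell^2I_\ell,\qquad C'>0 .
\]
Thus $u_\infty<0$ for large $x$, and some $R_\ell^\infty$ with $\alpha_\ell=0$ is nonzero and decays like $x^{-n}$, $n\ge1$. But then $u_\infty=(R_\ell^\infty)''/R_\ell^\infty\sim n(n+1)x^{-2}>0$, a contradiction. $\Box$

\subsection*{3. A rational wave function}

From now on the solution is transient, so Lemma 3 applies at every pole. A shift of $t$ multiplies $V$ by an exponential of $g$ and preserves the family (\ref{sol}). We may therefore take $s_0=0$.

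\emph{Lemma 5.} After shrinking $U$, there is a function $\chi(x,\tau,s,k)$, rational in $x$ and $k$, with $H(\chi E)=0$ and $\chi(\alpha_\ell)=R_\ell$. It is holomorphic for $x\ne X_j$, $(\tau,s)\in U$ and $k$ near $\mathbb{R}\cup\{\infty\}$. It equals $1$ at $x=\infty$ and at $k=\infty$. Its poles in $k$ do not depend on $x$.

\emph{Proof.} Let $\cE_m$ be the space of Laurent series in $z$ with a pole of order at most $m$ and no terms $z^{1-m},z^{3-m},\dots,z^{m-1}$. We use three facts about it.
\begin{itemize}
\item A product of two elements of $\cE_m$ has no residue.
\item The operator (\ref{frame}) preserves $\cE_m$. This follows from Lemma 3 and $\mu_{-m}=\mu_{m+1}=0$.
\item Every Laurent series annihilated by (\ref{frame}) lies in $\cE_m$. This follows by considering the least forbidden exponent, as in Step 4.
\end{itemize}

We seek
\begin{equation}\label{ans}
\chi=1+\sum_j\sum_{a=1}^{m_j}\frac{c_{ja}}{(x-X_j)^a}\quad\mbox{such that}\quad
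\ee^{\ii(k+X_{j,\tau}/2)z}\chi(X_j+z)\in\cE_{m_j}\ \mbox{for all } j .
\end{equation}
This is a square linear system for the $c_{ja}$, with coefficients polynomial in $k$. We show that it is nonsingular at $(\tau_0,0)$ for all $k\in\mathbb{R}\cup\{\infty\}$.

Let $k$ be real, and let $f$ solve the homogeneous system, so that $f=O(1/x)$. The poles come in conjugate pairs. Conjugating the condition at $X_j^*$ gives $\ee^{-\ii(k+X_{j,\tau}/2)z}f^*(X_j+z)\in\cE_{m_j}$. So $ff^*$ has no residues. It also has no real poles and is $O(x^{-2})$. Hence $\int_{\mathbb{R}}|f|^2dx=0$, and $f=0$.

Near $k=\infty$, use the variable $\xi=kz$ and the unknowns $\tilde c_{ja}=k^ac_{ja}$. The coefficients become polynomials in $1/k$. At $1/k=0$ the system decouples into the conditions
\[
\ee^{\ii\xi}\Big(1+\sum_a\tilde c_{ja}\xi^{-a}\Big)\in\cE_{m_j}.
\]
A homogeneous solution gives a polynomial $p$ of degree less than $m=m_j$ with $\ee^{\ii\xi}p(\xi)-\ee^{-\ii\xi}p(-\xi)=O(\xi^{2m+1})$. This function is annihilated by $(\partial_\xi^2+1)^m$, an operator of order $2m$. So it vanishes identically, and $p=0$.

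By compactness of $\mathbb{R}\cup\{\infty\}$ and Cramer's rule, (\ref{ans}) has a unique solution with the stated analytic properties. The function $E^{-1}H(\chi E)$ is rational in $x$, vanishes at infinity, has poles only at the $X_j$, and satisfies the local conditions. So it solves the homogeneous system and is zero. Finally, $R_\ell$ solves (\ref{ans}) for $k=\alpha_\ell$, so $R_\ell=\chi(\alpha_\ell)$. $\Box$

\subsection*{4. Reconstruction of the determinant}

\emph{Lemma 6.} There is a reduced space $V$ with $\chi=\chi_V/b_V$ at $s=0$.

\emph{Proof.} Let $x$ be real and $\psi=\chi E$. Take $\tau$ in a real interval on which the poles of $\chi$ in $k$ are analytic in $\tau$ and of constant order. The most singular term of $H\psi=0$ at such a pole shows that the pole does not depend on $\tau$. It suffices to prove the lemma on this interval, by analyticity.

\emph{Step 1: the residues vanish.} Over a large circle, put
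\[
B(x,x')=\oint\psi(x,k)\psi^*(x',k)\,dk .
\]
This solves (\ref{K}) with $u$ in place of $v$, so its coefficients $\kappa_n$ obey (\ref{mom}). They tend to zero as $x\to\infty$, because $\chi$ is holomorphic at $x=\infty$ with value $1$.

Write $\chi=1+\chi_1/k+\cdots$. By (\ref{chi}), $2\ii\partial_x\chi_1=u$, so $\chi_1$ is purely imaginary. Thus $\kappa_0=2\pi\ii(\chi_1+\chi_1^*)=0$. By induction all $\kappa_n$ vanish, and $B=0$.

The residue of the integrand at $k=p$ is $\ee^{\ii p(x-x')}$ times a rational function of $x,x'$. Distinct exponentials are linearly independent over the rational functions. Hence
\begin{equation}\label{res}
\Res_{k=p}\ \psi(x,k)\psi^*(x',k)=0\quad\mbox{for every } p .
\end{equation}

\emph{Step 2: a kernel of finite rank.} Let $b(k)=\prod\big((k-p)/(k-p^*)\big)^{\nu_p}$, where $p$ runs over the poles of $\chi$ in the upper half plane and $\nu_p$ is the order of $p$. Then $bb^*=1$. Since $\chi$ has no real poles, all poles of $b\chi$ lie in the lower half plane. Define
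\[
J(x,x')=\frac1{2\pi}\int_{\mathbb{R}}\big(b(k)\chi(x,k)-1\big)\ee^{\ii k(x-x')}dk .
\]
This vanishes for $x'<x$. For $x'>x$ it equals $-\ii\sum\Res\, b(k)\psi(x,k)\,\ee^{-\ii(kx'+k^2\tau)}$.

At each pole of $b\psi$, choose a basis $\eta_a(x,\tau)$ of the span of the coefficients of the principal part. The principal part is then $\sum\eta_a\pi_a(k)$, with linearly independent $\pi_a$ that do not depend on $x,\tau$. Taking all the poles together,
\begin{equation}\label{J}
J(x,x')=\sum_a\eta_a(x)\varphi_a^*(x')\quad(x'>x),\qquad \varphi_a=\lambda_a(E).
\end{equation}
Here the $\lambda_a$ are linearly independent functionals, each at one point of the upper half plane. They span a spectral space $V$. Note that $E=\ee^{\ii\theta}$ at $s=0$.

The $\eta_a$ are linearly independent, since different poles carry different exponentials. They are analytic and solve $H\eta_a=0$. If a combination of them vanishes on an $x$-interval for one $\tau$, then so do all its $\tau$-derivatives, and it is zero. Thus the $\eta_a$ remain independent on every $x$-interval at fixed $\tau$.

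\emph{Step 3: the Marchenko equation.} For $x<x'$, Plancherel's formula gives
\[
\frac1{2\pi}\int_{\mathbb{R}}\big(\psi(x,k)\psi^*(x',k)-\ee^{\ii k(x-x')}\big)dk
=J(x,x')+\int_{x'}^\infty J(x,\xi)J^*(x',\xi)\,d\xi .
\]
The left side is zero, by closing the contour in the lower half plane and using (\ref{res}). Insert (\ref{J}) and use the independence of the $\eta_a(x)$. After conjugation this gives $\varphi+\Omega\eta=0$. By Fourier inversion,
\[
b\chi=1-\int_x^\infty\ee^{\ii k(x'-x)}\varphi^\dagger(x')\,dx'\ \Omega^{-1}\varphi=\chi_V .
\]
Letting $x\to\infty$ gives $b=b_V$. By the choice of $b$, the function $b\chi$ does not vanish identically in $(x,\tau)$ at any point of the upper half plane. So $V$ is reduced, by Lemma 1(ii). $\Box$

\emph{Proof of Theorem 1(c).} Let $\tilde u,\tilde R_\ell$ be the solution attached to this $V$, and let $\tilde\chi=\chi_V/b_V$. At $s=0$ we have $\chi=\tilde\chi$, and hence $u=\tilde u$.

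Suppose that $u-\tilde u$ vanishes to finite order $n\ge1$ at $s=0$. We have
\[
H\big((\chi-\tilde\chi)E\big)=(\tilde u-u)\tilde\chi E=O(s^n).
\]
Apply Lemma 2 in turn to the coefficients of $s^0,\dots,s^{n-1}$ in $\chi-\tilde\chi$. They vanish near $k=\infty$, and so along the real axis by analytic continuation. Hence $R_\ell-\tilde R_\ell=O(s^n)$. Both solutions satisfy (\ref{us}), so $\partial_s(u-\tilde u)=O(s^n)$. This contradicts the choice of $n$.

Therefore $u=\tilde u$. Lemma 2 then gives $\chi=\tilde\chi$, and so $R_\ell=\tilde R_\ell$. These identities between rational functions hold on an open set, and hence everywhere. $\Box$

\end{document}
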